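# A Short Proof of the Lower Bound for Fully Dynamic Private Triangle Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of continually releasing the triangle count of a graph under edge insertions and deletions, with event-level edge differential privacy. For $T$ time steps, Raskhodnikova and Steiner (PODS '25) proved that the additive error is $\Omega(\min(T,T^{1/3}N^{2/3},N^2))$ on graphs with $N$ nodes and $\Omega(\min(T^{1/3}D^{2/3},T^{1/4}D))$ on graphs of maximum degree $D\le T$. Their proof gives two reductions from submatrix queries, whose hardness rests on a probabilistic reconstruction attack of Eden, Liu, Raskhodnikova, and Smith (ICALP '23).

We prove both bounds from scratch with one explicit graph sequence. Its triangle counts give the Hadamard transform of the secret edge set, so the attack inverts an orthogonal matrix and rounds. Reordering the updates in this construction also improves the term $T^{1/3}N^{2/3}$ to $\min(T^{3/8}N^{5/8},T^{1/4}N)$, and likewise for $D$.

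## 1 Introduction

Graphs that record relationships between people are sensitive, and they change over time. Differential privacy (DP) [DMNS06] limits what published statistics reveal about any one record. Its *continual release* version [DNPR10, CSS11] applies when a statistic is published again after every update. A *fully dynamic* graph algorithm in this model sees at most one edge insertion or deletion per time step. It is *event-level edge-DP* if, roughly, its outputs hide any single update.

We measure the largest additive error over all time steps, in terms of the time horizon $T$ and either the number of nodes $N$ or a degree bound $D$. Fichtenberger et al. [FHO21] gave lower bounds logarithmic in $T$ for many graph statistics. Raskhodnikova and Steiner [RS24] showed that fully dynamic algorithms often need polynomial error. Their main event-level lower bound, [RS24, Theorem 3.1], concerns the triangle count. That theorem is the subject of this paper.

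### 1.1 Our Results

Table 1 lists the bounds we prove.

| | $N$ nodes | Maximum degree $D\le T$ |
|---|---|---|
| [RS24], reproved in Theorem 3.1 | $\Omega(\min(T,\,T^{1/3}N^{2/3},\,N^2))$ | $\Omega(\min(T^{1/3}D^{2/3},\,T^{1/4}D))$ |
| Theorem 4.1 | $\Omega(\min(T,\,T^{3/8}N^{5/8},\,T^{1/4}N,\,N^2))$ | $\Omega(\min(T^{3/8}D^{5/8},\,T^{1/4}D))$ |

*Table 1: Lower bounds on the error of event-level edge-DP algorithms for fully dynamic triangle counting.*

**A simpler proof.** Section 3 contains a complete proof of both bounds of [RS24, Theorem 3.1] and uses no external results. It covers all privacy parameters $(\varepsilon,\delta)$ and failure probabilities $\beta<\frac{1-\delta}{1+e^\varepsilon}$, including the original setting $(\varepsilon,\delta,\beta)=(0.1,0.02,1/6)$.

**Further consequences.** A small change to the construction gives the second row of Table 1, a polynomial improvement when $T=N^c$ with $1<c<4$. For example, at $T=N^3$ the bound grows from $N^{5/3}$ to $N^{7/4}$. We also recover the general event-level lower bound of [RS24] for additive graph functions.

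### 1.2 Our Techniques

Like [RS24], we use the sequential embedding method of Jain et al. [JRSS23, JKR+23]: store a secret dataset in the input, and then ask different queries about it at different times. We also keep three ideas from [RS24]. The secret bits are edges of a bipartite graph, as in [ELRS23]. Auxiliary nodes, which we call *hubs*, amplify each secret edge into many triangles. Disjoint blocks keep the degree small.

**The earlier proof.** In [RS24], a query joins selected nodes to one set of hubs. A secret edge then lies in triangles when *both* endpoints are selected, so the triangle count is a multiple of a submatrix sum. The hardness of such sums is imported from [ELRS23]. There it is proved by passing to random signed outer-product queries, establishing an anti-concentration inequality for them, and applying a concentration bound and a union bound over candidate datasets. The bounded-degree case takes a second reduction, which cuts the matrix and each query into pieces.

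**Parity queries from two sets of hubs.** We use two sets of hubs and join every endpoint to exactly one of them. A secret edge now lies in triangles when its endpoints make the *same* choice. The triangle count thus tests the XOR of two bits instead of their AND. If an edge is named by the bit strings of its endpoints, then any parity of its name is the XOR of one bit from each endpoint. We can therefore ask every parity query at a cost proportional to the number of endpoints, rather than the number of secret edges.

Parity queries are exactly the queries in the Fourier attack of Dwork and Yekhanin [DY08], whose analysis needs only the orthogonality of the Hadamard matrix. This removes the random queries and their entire probabilistic analysis. It also removes the second reduction, since the index of a block is just a few more bits in the name of an edge.

### 1.3 Additional Related Work

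Reconstruction attacks were introduced by Dinur and Nissim [DN03]; see De [De12] for their use against approximate DP. Independently of [RS24], Epasto et al. [ELMZ25] used inner product queries to prove an $\Omega(\min(T^{1/4},\sqrt N))$ bound for fully dynamic triangle counting with pure DP. Aryanfard et al. [AHSS25] used inner product queries to obtain polynomial bounds for matchings, degree histograms, and core numbers with insertions only. Andersson et al. [AJS26] gave fully dynamic triangle counting algorithms whose error depends on finer parameters of the stream. Reconstruction also underlies recent lower bounds for subgraph counting in other models [CBP26, RSWZ26]. We know of no other proof of [RS24, Theorem 3.1] and no earlier improvement of it.

### 1.4 Discussion and Open Questions

We do not revisit the algorithms of [RS24] or their item-level and output-determined lower bounds. Their upper bound for degree $D$ is $\tilde O(\min(\sqrt{TD},T^{1/3}D))$, so a polynomial gap remains after Theorem 4.1. Is $\sqrt{TD}$ the right answer for $D\le T\le D^2$?

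### 1.5 Organization of Technical Sections

Section 2 fixes definitions. Section 3 proves the main theorem. Section 4, which is not needed for that proof, derives the two further consequences.

## 2 Preliminaries

For bit strings $s,x$ of equal length, $s\cdot x\in\{0,1\}$ denotes their inner product modulo 2. Powers of two include $1=2^0$, and the inner product of empty strings is 0. A *dataset* is a vector $y\in\{0,1\}^X$ indexed by a finite set $X$. Two datasets are *neighboring* if they differ in one coordinate.

**Definition 2.1 (Differential privacy [DMNS06, DKM+06]).** An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal A(y)\in O]\le e^\varepsilon\Pr[\mathcal A(y')\in O]+\delta$ for all neighboring inputs $y,y'$ and all events $O$.

It is immediate from the definition that applying a fixed function to the output preserves this property.

### 2.1 Graph Sequences

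A *dynamic graph sequence* of length $T$ is a sequence $G_1,\dots,G_T$ of simple graphs on a fixed node set. The initial graph $G_0$ has no edges, and step $t$ produces $G_t$ from $G_{t-1}$ by inserting an edge, deleting an edge, or doing nothing (a *no-op*). The sequence has *maximum degree $D$* if no degree ever exceeds $D$.

**Definition 2.2 (Event-level edge-DP [RS24]).** Two sequences are *event-level neighbors* if one results from the other by turning into no-ops an update of some edge and the next update of that edge, if there is one. An algorithm that outputs a value at each step is *event-level $(\varepsilon,\delta)$-edge-DP* if its whole output sequence satisfies Definition 2.1 for this neighbor relation.

We only use neighbors that differ in one update, to an edge that is never updated again.

### 2.2 Problem Definitions

An algorithm is *$(\alpha,\beta)$-accurate* on an input if, with probability at least $1-\beta$, all its answers are within $\alpha$ of the true values. For a graph function $f$, the true value at step $t$ is $f(G_t)$. In TriangleCount, the function is the number of triangles, denoted $f_\triangle$.

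Throughout, we fix $\varepsilon>0$ and $\delta,\beta\in[0,1)$ such that
$$\gamma:=\frac{1-\delta}{1+e^{\varepsilon}}-\beta>0 .$$
Constants hidden by $\Omega(\cdot)$ depend only on $\gamma$. The setting $(\varepsilon,\delta,\beta)=(0.1,0.02,1/6)$ of [RS24, Theorem 3.1] has $\gamma>1/4$.

## 3 Lower Bounds for Event-Level TriangleCount via Parity Queries

This section is devoted to the theorem of Raskhodnikova and Steiner.

**Theorem 3.1 (Lower bounds for event-level TriangleCount).** *Let $T,N,D\ge5$, and let $\mathcal A$ be an event-level $(\varepsilon,\delta)$-edge-DP algorithm for TriangleCount.*

1. *If $\mathcal A$ is $(\alpha,\beta)$-accurate on all sequences with $N$ nodes and length $T$, then $\alpha=\Omega(\min(T,\,T^{1/3}N^{2/3},\,N^2))$.*
2. *If $\mathcal A$ is $(\alpha,\beta)$-accurate on all sequences with maximum degree $D$ and length $T$, then $\alpha=\Omega(\min(T,\,T^{1/3}D^{2/3},\,T^{1/4}D))$.*

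As in [RS24], Part 2 does not restrict the number of nodes. The statement there omits the term $T$, which is redundant when $D\le T$. That range is implicit in [RS24], since no degree can exceed $T$.

We reduce from the following batch problem.

**Definition 3.2 (Parity queries).** Let $m=2^d$ and $X=\{0,1\}^d$. In the problem $\mathrm{Parities}(m)$, the input is a dataset $y\in\{0,1\}^X$, and the goal is to estimate
$$P_s(y)=\sum_{x\in X:\ s\cdot x=0}y_x\qquad\text{for all }s\in X.$$

The next lemma combines the attack of [DY08] with the standard fact that a private algorithm cannot predict a random input bit too well.

**Lemma 3.3 (Parity query lower bound).** *If an $(\varepsilon,\delta)$-DP algorithm for $\mathrm{Parities}(m)$ is $(\eta,\beta)$-accurate on all datasets, then $\eta\ge\sqrt{\gamma m}/6$.*

*Proof.* Let $H$ be the Hadamard matrix, $H_{s,x}=(-1)^{s\cdot x}$. Distinct columns $x,x'$ are orthogonal, because flipping a bit of $s$ where $x$ and $x'$ differ negates $H_{s,x}H_{s,x'}$. Hence $H/\sqrt m$ is an orthogonal matrix. Moreover, $(Hy)_s=2P_s(y)-P_0(y)$.

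Given the answers $(z_s)_{s\in X}$, let $\tilde y$ be the solution of $(H\tilde y)_s=2z_s-z_0$ for all $s$. Guess $g_x=1$ if $\tilde y_x\ge1/2$, and $g_x=0$ otherwise.

*Accuracy.* If every answer has error at most $\eta$, then
$$\|\tilde y-y\|_2^2=\tfrac1m\|H\tilde y-Hy\|_2^2\le(3\eta)^2 .$$
Each wrong guess contributes at least $1/4$ to the left side, so at most $36\eta^2$ guesses are wrong. Thus, for every $y$, the expected number of wrong guesses is at most $36\eta^2+\beta m$.

*Privacy.* Let $y$ be uniformly random, and let $p_x=\Pr[g_x\ne y_x]$. Flipping bit $x$ of $y$ gives a neighboring dataset $y'$, which is also uniform. A guess $g_x$ is right for $y$ exactly when it is wrong for $y'$. Applying Definition 2.1 to this event and averaging over $y$ gives $1-p_x\le e^\varepsilon p_x+\delta$. So the expected number of wrong guesses is $\sum_xp_x\ge\frac{1-\delta}{1+e^\varepsilon}\,m$.

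Together, the two estimates give $36\eta^2\ge\gamma m$. ∎

**Lemma 3.4 (Reduction from parity queries to TriangleCount).** *Let $r,n,w$ be powers of two with $n\le w$, and let $m=rn^2$. Each input $y$ of $\mathrm{Parities}(m)$ can be mapped to a dynamic graph sequence with at most $4rw$ nodes, maximum degree $2w$, and length at most $5r^2n^3w$, so that:*

- *neighboring datasets are mapped to event-level neighbors;*
- *for each query $s$, there is a time $t_s$, independent of $y$, with $f_\triangle(G_{t_s})=w\,P_s(y)$.*

*Proof.* Split each index as $x=(k,i,j)$ and each query as $s=(c,a,b)$, with parts of $\log_2r$, $\log_2n$, and $\log_2n$ bits. The graph has one block for each $k$. Block $k$ consists of $n$ nodes $u_{k,i}$, $n$ nodes $v_{k,j}$, and two sets $Z_{k,0},Z_{k,1}$ of $w$ hubs each.

First, spend one step on each $x=(k,i,j)$: insert the *secret edge* $\{u_{k,i},v_{k,j}\}$ if $y_x=1$, and perform a no-op otherwise. Then process the queries $s=(c,a,b)$ one at a time:
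$$\text{join every }u_{k,i}\text{ to all of }Z_{k,\,(c\cdot k)\oplus(a\cdot i)},\qquad\text{join every }v_{k,j}\text{ to all of }Z_{k,\,b\cdot j}.$$
Let $t_s$ be the time of the last of these insertions. Delete these hub edges before the next query. All steps are performed in a fixed order that does not depend on $y$.

*Correctness.* The bit $y_x$ affects only one update, and that edge is never updated again. This proves the first item. The secret edges form a bipartite graph, and no two hubs are adjacent. Hence every triangle consists of a secret edge and a hub. At time $t_s$, the nodes $u_{k,i}$ and $v_{k,j}$ share $w$ hubs if $(c\cdot k)\oplus(a\cdot i)=b\cdot j$, that is, if $s\cdot x=0$. Otherwise they share none. This proves the second item.

*Analysis.* There are $2r(n+w)\le4rw$ nodes. Hubs have degree at most $2n\le2w$, and other nodes have degree at most $n+w\le2w$. Each query takes $2rnw$ insertions and as many deletions, so the length is $m(1+4rnw)\le5r^2n^3w$. ∎

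*Proof of Theorem 3.1.* Let $M=\min(T,N)$ in Part 1 and $M=\min(T,D)$ in Part 2. Let $w$ be the largest power of two with $5w\le M$, so that $w>M/10$. Consider any powers of two $r$ and $n\le w$ with $5r^2n^3w\le T$, where $r=1$ in Part 1.

The sequences of Lemma 3.4 then have at most $N$ nodes in Part 1 and maximum degree $D$ in Part 2. Pad them with no-ops to length $T$ and, in Part 1, with isolated nodes to $N$ nodes. Running $\mathcal A$ and dividing its outputs at the times $t_s$ by $w$ gives an $(\varepsilon,\delta)$-DP, $(\alpha/w,\beta)$-accurate algorithm for $\mathrm{Parities}(rn^2)$. By Lemma 3.3,
$$\alpha=\Omega(wn\sqrt r).$$
It remains to choose $n$ and $r$.

**Case $T<5w^4$.** Take $r=1$, and let $n$ be the largest power of two with $5n^3w\le T$. It exists because $5w\le T$, and it satisfies $n<w$. We get $\alpha=\Omega(w(T/w)^{1/3})=\Omega(T^{1/3}M^{2/3})$ in both parts.

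**Case $T\ge5w^4$.** Take $n=w$. In Part 1, $r=1$ gives $\alpha=\Omega(M^2)$. In Part 2, let $r$ be the largest power of two with $5r^2w^4\le T$. This gives $\alpha=\Omega(w^2(T/w^4)^{1/4})=\Omega(T^{1/4}M)$.

If $M=T$, each of these bounds is $\Omega(T)$. Otherwise, each is one of the terms of the claimed minimum. ∎

## 4 Further Event-Level Lower Bounds

### 4.1 A Stronger Lower Bound for TriangleCount

In Lemma 3.4, the hub edges at the nodes $u_{k,i}$ do not depend on $b$, so they can stay in place while $b$ varies. This lets us enlarge that side of the bipartite graph.

**Theorem 4.1 (Improved lower bounds for event-level TriangleCount).** *Under the hypotheses of Theorem 3.1, we have $\alpha=\Omega(\min(T,\,T^{3/8}N^{5/8},\,T^{1/4}N,\,N^2))$ in Part 1 and $\alpha=\Omega(\min(T,\,T^{3/8}D^{5/8},\,T^{1/4}D))$ in Part 2.*

*Proof.* Define $M$ and $w$ as in the proof of Theorem 3.1. If $T\ge5w^4$, the bounds obtained there suffice, so assume $T<5w^4$. Let $n_2$ be the largest power of two with $5\min(w,n_2^2)\,n_2^2\,w\le T$, and set $n_1=\min(w,n_2^2)$. Then $1\le n_1,n_2\le w$. Doubling $n_2$ multiplies the left side of the constraint by at most 16, so
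$$n_1n_2^2>T/(80w).\tag{1}$$

Use the construction of Lemma 3.4 with one block, now with $n_1$ nodes $u_i$ and $n_2$ nodes $v_j$. Thus $m=n_1n_2$, $x=(i,j)$, and $s=(a,b)$. After inserting the secret edges, do the following for each $a$:

1. Join every $u_i$ to all of $Z_{a\cdot i}$.
2. For each $b$, join every $v_j$ to all of $Z_{b\cdot j}$, call the current time $t_{(a,b)}$, and delete the edges inserted for $b$.
3. Delete the edges inserted in Step 1.

*Correctness.* As before, each bit of $y$ affects one update. At time $t_s$, the nodes $u_i$ and $v_j$ share $w$ hubs if $s\cdot x=0$ and none otherwise. Hence $f_\triangle(G_{t_s})=wP_s(y)$.

*Analysis.* There are at most $4w$ nodes, and all degrees are at most $2w$. Since $n_1\le n_2^2$, the length is
$$n_1n_2+2n_1^2w+2n_1n_2^2w\le5n_1n_2^2w\le T.$$

After padding, Lemma 3.3 gives $\alpha=\Omega(w\sqrt{n_1n_2})$. If $n_1=n_2^2$, then (1) yields $n_1n_2=\Omega((T/w)^{3/4})$, so $\alpha=\Omega(T^{3/8}M^{5/8})$. If $n_1=w$, then (1) yields $n_1n_2=\Omega(\sqrt T)$, so $\alpha=\Omega(T^{1/4}M)$. Both bounds are $\Omega(T)$ if $M=T$, and are terms of the claimed minimum otherwise. ∎

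### 4.2 Lower Bounds for Additive Functions

Lemma 3.3 can also replace the inner product lower bound cited in the proof of [RS24, Theorem 5.4]. That theorem is the source of their event-level bounds for maximum matching, connected components, high-degree nodes, and the degree histogram. Its setting $(\varepsilon,\delta,\beta)=(1,1/3,0.01)$ has $\gamma>1/6$. The reduction below is theirs, specialized to parity queries. To *toggle* a node pair is to insert it if it is absent and delete it if it is present.

**Theorem 4.2 (Event-level lower bound from gadgets [RS24]).** *Let $f$ be a real-valued graph function that is additive over connected components. Let $F$ be a graph with $n_g$ nodes, $m_g\ge1$ edges, and two node pairs $e_1,e_2$. Suppose toggling either pair alone leaves $f(F)$ unchanged, while toggling both increases it by $w>0$. If $T\ge\max(6,2m_g)$ and $N\ge n_g$, then every event-level $(\varepsilon,\delta)$-edge-DP algorithm that is $(\alpha,\beta)$-accurate for $f$ on all sequences with $N$ nodes and length $T$ has*
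$$\alpha=\Omega\Big(w\cdot\min\big(T^{1/4},\sqrt{T/m_g},\sqrt{N/n_g}\big)\Big).$$

*Proof.* Let $m$ be the largest power of two not exceeding $\min(\sqrt{T/6},\,T/(2m_g),\,N/n_g)$. Given an input $y$ of $\mathrm{Parities}(m)$, build a disjoint copy $F_x$ of $F$ for each index $x$. Spend one step on each $x$, toggling $e_1$ in $F_x$ if $y_x=1$. Then, for each $s$, toggle $e_2$ in all $F_x$ with $s\cdot x=0$, call the current time $t_s$, and toggle these pairs back.

This uses at most $N$ nodes and at most $mm_g+3m^2\le T$ steps; pad to $N$ and $T$. Neighboring datasets give event-level neighbors. By additivity, $f(G_{t_s})=C+wP_s(y)$ for a constant $C$ independent of $y$. Lemma 3.3 now gives $\alpha/w\ge\sqrt{\gamma m}/6$. ∎
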